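\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bq}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Nonnegative curvature and the elliptic genus of biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

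\begin{abstract}
We prove that the elliptic genus of every spin biquotient is constant, which extends the theorem of Hirzebruch and Slodowy on homogeneous spaces. We also show that it vanishes on the spin manifolds obtained from the Grove--Ziller construction by products and free quotients. As a consequence, we determine the subspace of the rational cobordism ring spanned by the spin manifolds coming from the standard constructions of nonnegative sectional curvature.
\end{abstract}
\maketitle

\section{Introduction}

Two rational cobordism invariants are known to be restricted by nonnegative sectional curvature. The signature of a closed, connected, nonnegatively curved manifold is bounded in terms of the dimension by Gromov's theorem \cite{Gro81}, and in the spin case the $\hat A$-genus vanishes by the argument of Lichnerowicz. Without a spin assumption, Kotschick \cite{Kot10} showed that the multiples of the signature are the only bounded combinations of Pontryagin numbers. Herrmann and Weisskopf \cite{HW14} asked whether on spin manifolds every combination outside the span of the coefficients of the elliptic genus is unbounded. They confirmed this up to dimension 20, and Hsiao \cite{Hsi22} proved it in all dimensions. This leaves the elliptic genus itself.

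The elliptic genus $\phi(M)$ of a closed spin manifold $M^{4k}$ is a modular function of weight zero \cite{HBJ92}. Its value in one cusp is the signature. Its expansion in the other cusp is a series
\[ q^{-k/2}\big(\hat A(M)-\hat A(M;T_\C M)\,q\pm\dots\big)\]
of indices of twisted Dirac operators. Hence $\phi(M)$ is constant exactly when the indices attached to the negative powers of $q$ vanish. The following question was posed by Dessai \cite{Des07} for positive curvature and in \cite{HW14} for nonnegative curvature.

\begin{que}\label{que}
Is the elliptic genus of a closed spin manifold of nonnegative sectional curvature constant?
\end{que}

Hirzebruch and Slodowy \cite{HS90} showed that this is so for homogeneous spaces. On positively curved manifolds with torus symmetry, initial coefficients vanish by work of Dessai \cite{Des07} and Weisskopf \cite{Wei13}. These results apply the rigidity theorem \cite{BT89} to a group acting on the manifold.

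The main source of nonnegatively curved manifolds is the class of \emph{biquotients}, the quotients of a compact homogeneous space $G/K$ by a closed subgroup of the compact Lie group $G$ which acts freely. A biquotient need not inherit any symmetry from $G$. Singhof \cite{Sin93} obtained partial results on their elliptic genus, and as far as we know the general case has remained open since. Our main theorem settles it.

\begin{thm}\label{thmA}
The elliptic genus of every spin biquotient is constant. In particular, a spin biquotient of dimension $8k+4$ has signature zero.
\end{thm}

A second source is due to Grove and Ziller \cite{GZ00}. Let a compact connected Lie group $G$ act on a closed connected manifold with cohomogeneity one and with two singular orbits of codimension two. Such a \emph{Grove--Ziller manifold} has an invariant metric of nonnegative curvature. Free quotients of these manifolds include all exotic 7-spheres \cite{GKS20}. Here we obtain a vanishing theorem.

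\begin{thm}\label{thmB}
Let $P$ be a Grove--Ziller $G$-manifold and let $N$ be any closed $G$-manifold such that $G$ acts freely on $P\times N$. If $(P\times N)/G$ is spin, then its elliptic genus vanishes.
\end{thm}

Finally, there are Cheeger's metrics \cite{Che73} on connected sums of two rank one symmetric spaces. We refer to \cite{Zil07} for a survey of the three constructions. Let us call a manifold \emph{standard} if it is the quotient of a product $N_1\times\dots\times N_m$ by a freely acting closed subgroup of $G_1\times\dots\times G_m$. Here each $G_i$ is a compact connected Lie group, and $N_i$ is a homogeneous space of $G_i$, a Grove--Ziller $G_i$-manifold, or a simply connected Cheeger manifold of even dimension with an isometric $G_i$-action. Standard manifolds have nonnegative curvature.

\begin{thm}\label{thmC}
The standard spin $4k$-manifolds span precisely the subspace of $\Omega^{\mathrm{SO}}_{4k}\otimes\Q$ formed by the classes with constant elliptic genus. A linear combination of Pontryagin numbers is bounded on the connected standard spin $4k$-manifolds if and only if it lies in the span of the coefficients of the elliptic genus.
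\end{thm}

The unboundedness in this statement is the result of \cite{HW14} and \cite{Hsi22}. What is new is that Question \ref{que} has a positive answer for all standard manifolds. We do not answer the question for arbitrary nonnegatively curved manifolds.

To prove Theorem \ref{thmA}, we present the biquotient as the quotient of $G$ by a subgroup $H\subset G\times G$. Its elliptic genus is a residue at the origin of an abelian variety. Since the action is free, this residue is the trace of a globally defined class, the restriction to $H$ of a diagonal class of $G$. We place this class in the equivariant elliptic cohomology of the Lie algebra, equipped with the antipodal involution. These cohomology groups do not depend on the elliptic curve, and the diagonal class is characterized in them as a reproducing kernel. So it can vary with the curve only through a scalar, which we compute.

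Equivariant elliptic cohomology is due to Grojnowski \cite{Gro07}; see also \cite{Gre05}. Our cochains are a variant of those of Berwick-Evans and Tripathy \cite{BET21}, which go back to \cite{BG94}. The use of the Lie algebra as an additional variable was suggested by the Coulomb branch of two-dimensional gauge theories \cite{Wit93}.
\medskip

Section 2 sets up the cohomology groups and constructs the trace and the diagonal class. The three theorems are deduced in Section 3.

\section{Equivariant elliptic classes}

Unless stated otherwise, cohomology has complex coefficients, and a \emph{constant} is a number that does not depend on the modular parameter $\tau$.

\subsection{The elliptic genus and circle actions}

For $\tau$ in the upper half plane put $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$ and
\[ f(z)=\frac{1-y^{-1}}{1+y^{-1}}\prod_{n\ge1}\frac{(1-q^ny)(1-q^ny^{-1})}{(1+q^ny)(1+q^ny^{-1})}.\]
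This function is odd. It has simple zeros at the points of $\Z+\tau\Z$ and simple poles at their translates by $\frac12$, and it satisfies
\begin{equation}\label{eqf}
f(z+\tau)=-f(z),\qquad f(z+\tfrac12)=1/f(z).
\end{equation}
If $\pm x_1,\dots,\pm x_n$ are the formal roots of a closed oriented manifold $M^{2n}$, then
\[ \phi(M)=\int_M\Phi(M),\qquad \Phi(M)=\prod_{i=1}^n\frac{x_i}{f(x_i)}.\]
We set $\kappa=f'(0)=\pi i\,\eta(\tau)^4/\eta(2\tau)^2$. This function has no zeros. For a subgroup of finite index in $\mathrm{SL}_2(\Z)$, it is modular of weight one, while $\phi(M)$ has weight zero.

A circle action on a connected spin manifold is \emph{even} if it lifts to the spin structure, and \emph{odd} otherwise. We use two consequences of the rigidity theorem. The elliptic genus of a closed spin manifold with an odd circle action vanishes \cite{HS90}. It is multiplicative in oriented fibre bundles with closed spin fibre and compact connected structure group \cite{Och88}, \cite{BT89}. For Theorem \ref{thmB} we also need the following variant of rigidity.

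\begin{lem}\label{lemrigid}
Let a torus $T$ act on a closed connected spin manifold $B$ of even dimension, and let $x$ be the equivariant Euler class of an equivariant complex line bundle $\lambda$. Suppose that a homomorphism $S^1\to T$ acts trivially on $\lambda|_{B^T}$. Then for every $n\geq0$ the $S^1$-equivariant number $\int_B\Phi(B)x^n$ is independent of the equivariant parameter. It is zero if the circle action is odd.
\end{lem}

\begin{proof}
We follow Liu's proof of the case $n=0$ \cite{Liu96}. Let $f_1=f,f_2,f_3$ be the Jacobi functions with zeros on the lattice and poles at one of the three half periods, and let $F_\nu(z,\tau)$ be the number in question, formed with $f_\nu$. It is a sum of contributions from the components of $B^{S^1}$. A component without $T$-fixed points contributes zero, because all bundles involved are $T$-equivariant. On the other components $x$ does not involve $z$. Therefore $F_\nu$ is elliptic in $z$ for the lattice $2\Z+2\tau\Z$, with poles at most at torsion points, and $\mathrm{SL}_2(\Z)$ permutes the $F_\nu$ up to nowhere vanishing factors.

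Twist the series of Dirac operators belonging to $f_\nu$ with $\lambda^k$. By the same reasoning its equivariant index is a polynomial in $k$, and the coefficient of $k^n$ is a nonzero multiple of $F_\nu$. So the $q$-coefficients of $F_\nu$ are finite Fourier series in $z$, and as in \cite{Liu96} the function $F_\nu$ has no poles for real $z$. Every torsion point can be moved to the real axis by $\mathrm{SL}_2(\Z)$. Hence the $F_\nu$ have no poles and are independent of $z$. For an odd action $F_2$ changes sign under $z\mapsto z+1$, so all three vanish.
\end{proof}

\subsection{Construction of the cohomology groups}

Let $T=\ft/\Lambda$ be a torus and $A=\ft_\C/(\Lambda+\tau\Lambda)$. Writing $z=b+\tau a$ with $a,b\in\ft$, we identify a point $t\in A$ with the pair $(g,h)=([b],[a])\in T\times T$.

By a \emph{$T$-space} we mean a manifold $U$ with a smooth action of $T\times\{1,j\}$, where $j$ is an involution, having finitely many isotropy groups. For $t=(g,h)$ let $U^t$ be the common fixed point set of $gj$ and $h$. For $x\in U$ the set $A_x=\{t: x\in U^t\}$ is empty or a coset of $T_x\times T_x$. It follows that for $t'$ near $t$ we have $U^{t'}\subset U^t$, and that the small vector $t'-t\in\ft_\C$ generates the zero vector field on $U^{t'}$.

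We define a sheaf $\cC$ on
\[ Y(U)=\{(t,x)\in A\times U: x\in U^t\}/T,\]
where $T$ acts trivially on $A$. Its stalk at $(t,Tx)$ consists of the germs along $\{t\}\times Tx$ of $T$-invariant forms on $A\times U^t$ which are of type $(0,*)$ in the direction of $A$. A representative of such a germ restricts to germs at all nearby points of $Y(U)$. The sections of $\cC$ are the families of germs which arise locally in this way. By the observation above, the operators
\[ Q=\bar\partial_A+d_U+\iota_{z-t}\]
are compatible with these restrictions. They make $\cC$ a fine sheaf of $\Z_2$-graded differential algebras.

Let $L$ be a holomorphic line bundle on $A$ and let $Z\subset A\times U$ be closed and $T$-invariant. We write $\cE_Z(U;L)$ for the cohomology of $\cC\otimes_{\cO}L$ with supports in $Z$. It is defined by the mapping cone of the restriction of sections to the complement of $Z$. A subset $Z\subset U$ stands for $A\times Z$. For a point we recover the coherent cohomology $H^*_Z(A,L)$.

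These groups have products and satisfy excision. They have pull-backs along maps which commute with $j$ and are equivariant for a homomorphism of tori. The usual homotopy operator commutes with restriction to fixed point sets, so they are invariant under equivariant homotopies. We shall often use that on a space of finite dimension a morphism of complexes of fine sheaves induces an isomorphism in cohomology if it does so on stalks.

\begin{lem}\label{lemstalk}
\begin{enumerate}[(a)]
\item Let $F\subset U$ be a compact invariant submanifold without boundary. The germs of sections of $\cC$ along $(\{t\}\times F^t)/T$ have cohomology $\cO_{A,t}\otimes_{H^*(BT)}H_T^*(F^t)$. In particular, the stalk at $(t,Tx)$ has cohomology $\cO_{A_x,t}$.
\item If $T'\subset T$ is a subtorus and $U'$ is a $T'$-space, then restriction from $T\times_{T'}U'$ to $U'$ induces isomorphisms on all groups $\cE_Z$.
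\end{enumerate}
\end{lem}

\begin{proof}
Here $H^*(BT)$ is the ring of polynomials in $z-t$, over which $\cO_{A,t}$ is flat. Retract a tubular neighbourhood onto $F$. The Cartan complex of $F^t$, tensored with $\cO_{A,t}$, then maps to the complex of germs. This is a quasi-isomorphism for an orbit by the Dolbeault lemma, hence on stalks over $F^t/T$, and hence in general. This proves (a). In (b) the two spaces $Y$ coincide, and restriction is a quasi-isomorphism on stalks by (a).
\end{proof}

Next we need Thom classes. Let $V$ be a sum of complex lines with nonzero weights $\mu$, on which $j$ acts as $1$ or as $-1$. Let $D_V$ be the sum of the divisors $\{\mu(t)=0\}$ in the first case, and of the divisors $\{\mu(t)=\frac12\}$ in the second. Let $\chi$ be a compactly supported function which equals $1$ near $0$. Using polar coordinates $v_\mu=|v_\mu|e^{2\pi i\theta_\mu}$, consider at $t$ the form
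\[ u_V=\prod_{\mu}\Big(\chi(|v_\mu|)+\frac{d\chi(|v_\mu|)\wedge d\theta_\mu}{\mu(z-t)}\Big),\]
where the product runs over the lines contained in $V^t$. These forms define a closed section of $\cC\otimes\cO(D_V)$. The integral of $u_V$ over $V^t$ is $\pm\prod\mu(z-t)^{-1}$, which generates $\cO(D_V)$ at $t$. By the ordinary equivariant Thom isomorphism, multiplication by $u_V$ is therefore a quasi-isomorphism on stalks over $Y(U)$ into the forms on $U\times V$ with fibrewise compact support. Such supports can be shrunk to the zero section by homotopy invariance. We obtain an isomorphism
\begin{equation}\label{eqthom}
\cE_Z(U;L)\cong\cE_{Z\times0}(U\times V;L(D_V)).
\end{equation}
Its inverse gives a map
\[ \int_V:\cE_{Z'}(U\times V;L(D_V))\longrightarrow\cE_Z(U;L)\]
whenever $Z'$ is proper over $A\times U$ with image in $Z$. This map is local on $A$ and linear over classes from $U$. It commutes with pull-backs under which the weights stay nonzero.

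For a homomorphism $\eps:\Lambda\to\{\pm1\}$ let $\ell_\eps$ be the flat line bundle on $A$ whose sections satisfy $s(z+\lambda+\tau\lambda')=\eps(\lambda')s(z)$ for $\lambda,\lambda'\in\Lambda$. It is pulled back from the torus of the variable $h$.

\begin{lem}\label{lemtau}
For $Z\subset U$, the groups $\cE_Z(U;\ell_\eps)$ for different values of $\tau$ are canonically isomorphic. The isomorphisms respect products, pull-backs and enlargement of supports.
\end{lem}

\begin{proof}
Define a sheaf $\cB$ on $Y(U)$ in the same way as $\cC$, but from germs along $\{h\}\times Tx$ of basic forms on $T\times U^t$. Here $T$ acts trivially on the first factor, and the differential is the de Rham differential. Neither $Y(U)$ nor $\cB\otimes\ell_\eps$ involves $\tau$. Pulling back to $A\times U^t$ and discarding all terms that contain a $dz$ gives a natural multiplicative chain map $\cB\to\cC$.

The direct images of both sheaves under the proper map $Y(U)\to U/T$ are fine. So it suffices to compare their stalks, and by homotopy invariance we may assume $U=Tx$. Each component of $A_x$ is a translate of $T_x^0\times T_x^0$. It contributes $H^*(T_x^0;\ell_\eps)$ for $\cB$, and its own Dolbeault cohomology with values in $\ell_\eps$ for $\cC$. Both vanish if $\eps$ is nontrivial on $\Lambda\cap\ft_x$. Otherwise both are the exterior algebra on $(\ft_x)_\C^*$, and the map $da\mapsto d\bar z/(\bar\tau-\tau)$ is an isomorphism.
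\end{proof}

From now on, independence of $\tau$ refers to these isomorphisms.

\subsection{The trace on a Lie algebra}

Let $G$ be a compact connected Lie group of rank $r$ with maximal torus $T$ and Weyl group $W$. We make $\g$ a $T$-space by the adjoint action and $j=-1$. Then $\g^t$ is the sum of the root planes with $\alpha(t)=\frac12$. The summand $\ft$ is thus invisible in $Y(\g)$, and \eqref{eqthom} applies to $\g$ with $D_\g=\sum_{\alpha>0}\{\alpha(t)=\frac12\}$. The normalizer of $T$ induces an action of $W$ on the cohomology. The Thom class $u_\g$ is $W$-invariant, since its factors do not change under $(\alpha,\theta_\alpha)\mapsto(-\alpha,-\theta_\alpha)$. We put
\[ \Omega_G=\prod_{\alpha>0}f(\alpha(z)),\qquad \eps_G=(-1)^{\sum_{\alpha>0}\alpha}.\]
Then $\Omega_G$ is a holomorphic section of $\ell_{\eps_G}(D_\g)$, and it is anti-invariant under $W$. We only consider characters $\eps$ of $\Lambda$ which are trivial on the coroots. They form the group $\mathrm{Hom}(\pi_1G,\pm1)=H^2(BG;\Z_2)$, in which $\eps_G$ is the second Stiefel--Whitney class of the adjoint representation.

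In this subsection $U$ is a $T'$-space for a second torus $T'$, with abelian variety $A'$ and a flat bundle $\ell'=\ell_{\eps'}$.

\begin{lem}\label{lemdiv}
Let $Z$ be the product of a closed $W$-invariant subset of $A'\times A$ and a closed $(T'\times G)$-invariant subset of $U\times\g$. Multiplication by $\Omega_G$ maps the $W$-invariants of $\cE_Z(U\times\g;\ell'\boxtimes\ell_{\eps\eps_G})$ isomorphically onto the anti-invariants of $\cE_Z(U\times\g;\ell'\boxtimes\ell_\eps(D_\g))$. The same holds over every $W$-invariant open subset of $A'\times A$.
\end{lem}

\begin{proof}
We take direct images on $A'\times A/W\times U/T'\times\g/G$ and compare stalks. So we fix $(t',t)$ with $t=(g,h)$, an orbit $F$ of $T'\times G$, and consider the action of the stabilizer $W_t$. Let $K$ be the identity component of the centralizer of $g$ and $h$. Its roots are those with $\alpha(t)=0$, and its Weyl group $W_K$ is normal in $W_t$. Since $K$ acts on $F^{(t',t)}$, the cohomology in Lemma \ref{lemstalk}(a) equals
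\[ \cO_{A'\times A,(t',t)}\otimes_{H^*(BT'\times BK)}H^*_{T'\times K}\big(F^{(t',t)}\big),\]
where $W_K$ acts on the first factor only. It acts trivially on the fibres of the flat bundles, because the characters are trivial on coroots.

Near $t$, the section $\Omega_G$ is a $W_K$-invariant generator of $\ell_{\eps_G}(D_\g)$ times the product of the $\alpha(z-t)$ over the positive roots of $K$. Multiplication by this product identifies $W_K$-invariant holomorphic germs with anti-invariant ones. This proves the claim for $W_K$, and the claim for $W_t$ follows.
\end{proof}

Let $Z'\subset U\times\g$ be proper over $U$ with image in $Z$. We define the \emph{trace}
\[ \tr_G:\cE_{Z'}(U\times\g;\ell'\boxtimes\ell_{\eps_G})\longrightarrow\cE_Z(U;\ell'),\qquad \tr_G\omega=\frac1{|W|}\int_A\int_\g\Omega_G\,\omega.\]
Here $\int_A$ means multiplying by $dz=dz^1\wedge\dots\wedge dz^r$, in coordinates given by a basis of $\Lambda$, and integrating over $A$. Both $\Omega_G$ and $dz$ are anti-invariant, so the trace is $W$-invariant.

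\begin{lem}\label{lemtrace}
There is an integer $s(G)$ such that $\kappa^{s(G)}\tr_G$ is independent of $\tau$.
\end{lem}

\begin{proof}
Let $R$ be the root system. For $a$ in the alcove where $0<\alpha(a)<1$ for all $\alpha>0$, consider the mean value
\[ I(R)=\int_T\Omega_G(b+\tau a)\,db.\]
It does not depend on $a$ by Cauchy's theorem. We first show that $I(R)=\pm(\pi i/\kappa)^s$ for some integer $s=s(G)$.

Let $\vartheta$ be the highest root of an irreducible component of $R$, and let $R'$ consist of the roots orthogonal to $\vartheta$. The map $z\mapsto s_\vartheta z+\tau\vartheta^\vee$ changes the sign of $\Omega_G$ and reflects the alcove in its wall $\vartheta(a)=1$. So the integral jumps by $-2I(R)$ across this wall. The jump is $\pm2\pi i$ times the mean value of the residue of $\Omega_G$ along $\vartheta(z)=\frac12+\tau$. The positive roots outside $R'\cup\{\vartheta\}$ come in pairs $\alpha,\vartheta-\alpha$, and $f(\alpha)f(\vartheta-\alpha)=1$ on this divisor by \eqref{eqf}. The factors belonging to $R'$ are invariant under translation in the direction of $\vartheta^\vee$. The residue of $f$ is $\pm1/\kappa$. Hence $I(R)=\pm\pi i\,\kappa^{-1}I(R')$, and the formula follows by induction.

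Now let $U$ be a point and $T'$ trivial. By Lemma \ref{lemdiv} and \eqref{eqthom}, the space $\cE_0(\g;\ell_{\eps_G})^W$ is isomorphic to the anti-invariant part of $H^*(A,\cO)\cong\bigwedge\ft_\C^*$. An exterior form is anti-invariant exactly when it is divisible by all simple roots. So this space has dimension $2^{\dim\mathfrak z}$, where $\mathfrak z$ is the centre of $\g$.

On the maximal torus of the adjoint group choose a form of top degree with integral one, supported in a small ball inside the image of the alcove. Lifting the ball to the alcove, we regard it as a form with values in $\ell_{\eps_G}$. Let $\nu$ be its pull-back to $T$, and let $\lambda\in\bigwedge\mathfrak z_\C^*$. As a form in the variable $h$, the product $\nu\lambda$ is a closed section of $\cB\otimes\ell_{\eps_G}$ which is supported where $\g^t=0$. It defines a class in $\cE_0(\g;\ell_{\eps_G})$ which is independent of $\tau$, and
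\[ \tr_G(\nu\lambda)=\pm\frac{I(R)}{|W|}\int_T\nu\lambda.\]
In particular, the pairing $(\lambda,\lambda')\mapsto\tr_G(\nu\lambda\lambda')$ is nondegenerate. The $W$-averages of the classes $\nu\lambda$ therefore span a space of dimension $2^{\dim\mathfrak z}$, which is the space of all invariants. This proves the lemma for a point.

In general we may assume $Z'=Z\times0$ by homotopy invariance. The product map
\[ \cE_Z(U;\ell')\otimes\cE_0(\g;\ell_{\eps_G})\longrightarrow\cE_{Z\times0}(U\times\g;\ell'\boxtimes\ell_{\eps_G})\]
is an isomorphism. Indeed, after applying \eqref{eqthom} this is, on stalks over $U/T'$, the K\"unneth formula for the Dolbeault cohomology of $A'_x\times A$. On a product the trace is computed on the second factor, so the lemma follows.
\end{proof}

\subsection{The diagonal class}

We regard $\g\times\g$ as a $(T\times T)$-space and put
\[ \Gamma=\{(t_1,t_2):t_1\in Wt_2\}\subset A\times A,\qquad \Sigma=\{(\sigma_1,\sigma_2):\sigma_1\in\Ad(G)\sigma_2\}\subset\g\times\g.\]
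Let $p_1,\dots,p_r$ be homogeneous generators of the $W$-invariant polynomials on $\ft$. Their Jacobian is a nonzero multiple of $J=\prod_{\alpha>0}\alpha$. For holomorphic functions $F_1,\dots,F_r$ we write $[F_1,\dots,F_r]\in H^r_{\{F=0\}}(\cO)$ for the product of the coboundaries of the functions $1/F_i$. Note that $\g^t=0$ for $t$ near $0$, so that $\cC$ is just the Dolbeault complex there.

\begin{lem}\label{lemdiag}
For each $\eps$ there is a class $\Delta\in\cE_{\Gamma\times\Sigma}(\g\times\g;\ell_\eps\boxtimes\ell_{\eps\eps_G})$ with the following properties.
\begin{enumerate}[(a)]
\item Over a neighbourhood of $0\in A\times A$ it is a nonzero constant multiple of
\[ \frac{J(z_2)}{\Omega_G(z_2)}\,\big[p_1(z_1)-p_1(z_2),\dots,p_r(z_1)-p_r(z_2)\big].\]
\item The image of $\kappa^{-s(G)}\Delta$ in $\cE_\Sigma(\g\times\g;\ell_\eps\boxtimes\ell_{\eps\eps_G})$ is independent of $\tau$.
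\end{enumerate}
\end{lem}

\begin{proof}
\emph{Construction.} Let $\zeta_1,\dots,\zeta_r$ be the coordinates of $z_1-z_2$. Let $V=\C^r$ be the representation of $T\times T$ with these weights and with $j=1$. The open subset $(\C^*)^r\times\g\times\g$ of $V\times\g\times\g$ is induced from the space $\R_+^r\times\g\times\g$ for the diagonal torus. On the latter consider the class $o\cdot u_\g(\sigma_2-\sigma_1)$, where $o$ is the orientation class of $\R_+^r$ supported at $(1,\dots,1)$.

On the diagonal of $A\times A$ we trivialize $\cO(D_V)$ by $1/(\zeta_1\cdots\zeta_r)$, and $\ell_\eps\boxtimes\ell_\eps$ by $\eps^2=1$. By Lemma \ref{lemstalk}(b) and excision, our class is the restriction of a unique class $\gamma$ on $V\times\g\times\g$ with values in $(\ell_\eps\boxtimes\ell_\eps(D_\g))(D_V)$ and with the induced support. We put
\[ \delta=\int_V\gamma.\]
This class has values in $\ell_\eps\boxtimes\ell_\eps(D_\g)$. It is supported where $t_1=t_2$ and $\sigma_1\in\Ad(T)\sigma_2$. Let $W$ act on the second variable. By Lemma \ref{lemdiv} there is a unique $W$-invariant class $\Delta$ supported in $\Gamma\times\Sigma$ with
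\begin{equation}\label{eqDelta}
\Omega_G(z_2)\,\Delta=\sum_{w\in W}\det(w)\,w^*\delta.
\end{equation}

\emph{Proof of (a).} Let $\gamma_0$ and $\delta_0$ be the classes obtained in the same way from $o$ alone, without the factors $\g$ and the flat bundles. We claim that
\begin{equation}\label{eqdelta0}
\delta_0=\pm[\zeta_1,\dots,\zeta_r].
\end{equation}
By multiplicativity it suffices to treat $r=1$. Then $\gamma_0$ is represented by $\pm d\chi/\zeta$. Near $\zeta=0$ this is $\pm Q(\chi/\zeta)$. The section $\chi/\zeta$ has compact support in $V$, and it restricts to $u_V/\zeta$ where $\zeta\neq0$. This proves \eqref{eqdelta0}.

Near the origin we have $\delta=\delta_0$. The functions $p_i(z_1)-p_i(z_2)$ define $\Gamma$ there as a complete intersection, so a class in $H^r_\Gamma(\cO)$ is determined by its germs at generic points of $\Gamma$. At a generic point of $\{z_1=wz_2\}$, a change of coordinates shows that $J(z_2)[p_1(z_1)-p_1(z_2),\dots]$ equals $\det(w)\,w^*\delta_0$, up to a nonzero constant which is the same for all $w$. Hence a constant multiple of the class in (a) satisfies \eqref{eqDelta}. It is $W$-invariant, so it equals $\Delta$ by Lemma \ref{lemdiv}.

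\emph{The reproducing property.} We work on three copies of $\g$ and indicate by subscripts the variables of a class. Let $\omega\in\cE_\Sigma(\g\times\g;\ell_\eps\boxtimes\ell')$ be $W$-invariant in its first variable. We claim that the trace in the second of the three variables satisfies
\begin{equation}\label{eqrepr}
\tr_G(\Delta_{12}\,\omega_{23})=\pm(2\pi i)^r\,\omega_{13}\quad\text{in }\cE_\Sigma(\g\times\g;\ell_\eps\boxtimes\ell'),
\end{equation}
with a sign that does not depend on $\tau$. The trace is defined, since the product is supported on triples of conjugate elements.

For the diagonal torus, the linear homotopy from $\sigma_2$ to $\sigma_1$ is equivariant, and so $u_\g(\sigma_2-\sigma_1)\,\omega_{23}=u_\g(\sigma_2-\sigma_1)\,\omega_{13}$. The homotopy $u_\g(\sigma_2-s\sigma_1)$, $0\le s\le1$, shows that $\int_{\g_2}u_\g(\sigma_2-\sigma_1)=1$. By Lemma \ref{lemstalk}(b) we conclude that $\int_{\g_2}\gamma\,\omega_{23}=\gamma_0\,\omega_{13}$. We integrate over $V$, and then over the second copy $A_2$ of $A$. By \eqref{eqdelta0} and Cauchy's formula this gives
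\[ \int_{A_2}\int_{\g_2}\delta_{12}\,\omega_{23}=\int_{A_2}\delta_0\,\omega_{13}=\pm(2\pi i)^r\omega_{13}.\]
Since $\omega$ is invariant and $dz$ is anti-invariant, each of the $|W|$ terms of \eqref{eqDelta} makes this same contribution. This proves \eqref{eqrepr}.

\emph{Proof of (b).} Fix a parameter $\tau_0$, and let $\Delta'$ be the class constructed for $\tau_0$ and the character $\eps\eps_G$. We forget the support condition $\Gamma$. By Lemma \ref{lemtau} we can then view $\Delta$ and $\Delta'$ as classes for either parameter. We form $\Theta=\Delta_{12}\Delta'_{32}$ and apply \eqref{eqrepr} twice, once for $\tau$ with kernel $\Delta$ and once for $\tau_0$ with kernel $\Delta'$:
\[ \tr_G^{\tau}\Theta=\pm(2\pi i)^r\Delta'_{31},\qquad \tr_G^{\tau_0}\Theta=\pm(2\pi i)^r\Delta_{13}.\]
Lemma \ref{lemtrace} now yields $\kappa(\tau)^{-s(G)}\Delta_{13}=\pm\kappa(\tau_0)^{-s(G)}\Delta'_{31}$. The right hand side, including its sign, does not depend on $\tau$.
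\end{proof}

\section{Proofs of the theorems}

We begin with biquotients. The first part of the proof uses the known description of their characteristic classes, see \cite{Sin93}. The second part identifies the resulting residue with a trace of the diagonal class.

\begin{proof}[Proof of Theorem \ref{thmA}]
A biquotient $M$ is the quotient $G\bq H$ of a compact Lie group $G$ by the free two-sided action of a closed subgroup $H\subset G\times G$. After passing to a component and a finite covering, we may assume that $G$ and $H$ are connected. Let $\rho=(\rho_1,\rho_2)$ be the inclusion of $H$. After conjugation it maps a maximal torus $T_H$ into $T\times T$.

The sum of $TM$ and the adjoint bundle of the principal $H$-bundle $G\to M$ is the bundle associated with the representation $\Ad\circ\rho_2$ on $\g$. Up to a constant, integration over $M$ amounts to multiplying by the product of the positive roots of $H$ and integrating over $\widetilde M=G\bq T_H$. The torus $T\times T$ acts on the principal bundle $G\to\widetilde M$, and its orbits in $G$ have dimension at least $r$. If $H$ has rank less than $r$, there are thus no fixed points in $\widetilde M$, and $\phi(M)=0$ by localization.

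Assume that $H$ has rank $r$. Freeness means that $\rho_1(h)$ and $\rho_2(h)$ are conjugate only for $h=1$. Consequently,
\begin{equation}\label{eqfree}
\rho^{-1}(\Gamma)=\{0\}\subset A_H,\qquad \rho^{-1}(\Sigma)=\{0\}\subset\h,
\end{equation}
where $A_H$ is the abelian variety of $T_H$. Likewise, the origin is the only common complex zero of the polynomials $F_i=p_i\circ\rho_1-p_i\circ\rho_2$.

Evaluation on $[\widetilde M]$ is a linear form on $H^*(BT_H)$. It vanishes on the ideal $(F_1,\dots,F_r)$, since the $G$-bundles associated with $\rho_1$ and $\rho_2$ are isomorphic. It is concentrated in polynomial degree $\frac12\dim\widetilde M=\sum(\deg p_i-1)$. In this degree the quotient ring is one-dimensional and is detected by the Grothendieck residue \cite[Chapter 5]{GH78}. Hence there is a constant $C$ with
\begin{equation}\label{eqres}
\phi(M)=C\,\Res_0\frac{\Omega_H(z)\,(J/\Omega_G)(\rho_2z)\,dz}{F_1\cdots F_r}.
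\end{equation}

Next we use the spin condition. The class $w_2(M)$ is the image of $\eps_H\cdot\rho_2^*\eps_G\in H^2(BH;\Z_2)$. The fibration $G\to M\to BH$ gives an exact sequence
\[ H^1(G;\Z_2)\longrightarrow H^2(BH;\Z_2)\longrightarrow H^2(M;\Z_2),\]
in which the first map sends $\eps\in\mathrm{Hom}(\pi_1G,\pm1)$ to $\rho_1^*\eps\cdot\rho_2^*\eps$. As $M$ is spin, there is an $\eps$ with
\[ \rho^*(\ell_\eps\boxtimes\ell_{\eps\eps_G})=\ell_{\eps_H}.\]

Let $\Delta$ be the class of Lemma \ref{lemdiag} for this $\eps$. By \eqref{eqfree}, its pull-back $\rho^*\Delta$ is supported at the origin of $A_H\times\h$. It has values in $\ell_{\eps_H}$, so that $\tr_H(\rho^*\Delta)$ is defined. Near $0\in A_H$ the map $\int_\h$ is the identity. By Lemma \ref{lemdiag}(a), this trace is therefore a nonzero constant multiple of the residue in \eqref{eqres}.

On the other hand, the class $\kappa^{-s(G)}\rho^*\Delta\in\cE_0(\h;\ell_{\eps_H})$ is independent of $\tau$ by Lemmas \ref{lemtau} and \ref{lemdiag}(b). So is the functional $\kappa^{s(H)}\tr_H$ by Lemma \ref{lemtrace}. We conclude that
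\[ \phi(M)=C'\,\kappa^{s(G)-s(H)}\]
for a constant $C'$. Since $\phi(M)$ has weight zero and $\kappa$ has weight one, either $C'=0$ or $s(G)=s(H)$. In both cases $\phi(M)$ is constant. In dimension $8k+4$ its expansion in the $\hat A$-cusp has no constant term, so $\phi(M)$ and the signature vanish.
\end{proof}

For Grove--Ziller manifolds we compare the two circle actions which bound the two halves of the manifold.

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $N$ is connected and that $M=(P\times N)/G$ has even dimension. Let $H\subset K_\pm$ be the principal and the singular isotropy groups of $P$. Then $K_\pm$ act freely on $N$, and $M$ is the union of the disc bundles $N\times_{K_\pm}D^2$.

The kernels $H_\pm$ of the slice representations $K_\pm\to\mathrm O(2)$ have index at most two in $H$. Their intersection $H'$ is normalized by $H$ and by the identity components of $K_\pm$, so it is normal in $K_\pm$. Let $X=N/H'$, let $S$ be the identity component of $N_G(H')/H'$, and let $C_\pm\subset S$ be the identity component of $K_\pm/H'$. The circles $C_\pm$ act freely on $X$. They rotate their slices with weights $m_\pm=|C_\pm\cap H/H'|$. A nontrivial element of $C_-\cap H/H'$ acts trivially on the slice of $K_-$, and hence as a reflection on the slice of $K_+$. Thus $m_-\le2$, and if $m_-=2$, then conjugation by the involution in $C_-$ inverts $C_+$. The same holds with the signs interchanged.

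The manifolds $D_\pm=X\times_{C_\pm}D^2$ cover the two halves of $M$ with degree $[H:H']/m_\pm$. They and $X$ inherit spin structures. Rotation of the fibres of $D_\pm$ is an odd action, so $C_\pm$ is odd on $X$ if $m_\pm=1$ and even if $m_\pm=2$.

Fix an orientation and an $N_G(H')$-invariant metric on $X$. Orient $D_\pm$ by their boundaries $X/\Z_{m_\pm}$, and extend the metric to $D_\pm$ as a product near the boundary. The integral $I_\pm$ of the Chern--Weil form of $\Phi(D_\pm)$ does not depend on the extension, and
\[ [H:H']\,\phi(M)=\pm(m_+I_+-m_-I_-).\]
Replacing $C_+$ by a conjugate in $S$ changes neither $I_+$ nor the parity of $C_+$.

Suppose that $m_+=m_-=1$. We conjugate $C_+$ so that it commutes with $C_-$. Then $I_+-I_-$ is the elliptic genus of the closed spin manifold $D_+\cup_X-D_-$. The action of $C_+$ on this manifold is odd, so $\phi(M)=0$.

By symmetry it remains to treat $m_-=2$. Let $\xi_\pm$ be the generators of $C_\pm$, and let $T\subset S$ be a maximal torus containing $C_-$. The vector $\xi_+$ lies in the $(-1)$-eigenspace of $\Ad(\exp\frac12\xi_-)$. By the Cayley transform \cite[Section VI.7]{Kna02}, it is conjugate to $\sum c_i\beta_i^\vee$, where the $\beta_i$ are pairwise orthogonal roots with $\beta_i(\xi_-)$ odd. We choose their signs so that $\beta_i(\xi_-)>0$. After applying reflections, we may assume that $\xi_+=\sum c_i\beta_i^\vee$ with $c_i\ge0$.

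The isotropy group of a one-dimensional $T$-orbit in $X$ is the kernel of a weight $\mu$. All conjugates of $C_\pm$ act freely, so $\mu$ takes the values $\pm1$ on the Weyl orbits of $\xi_\pm$. Say $\mu(\xi_-)=1$. Then
\[ 1-\beta_i(\xi_-)\mu(\beta_i^\vee)=\mu(s_{\beta_i}\xi_-)=\pm1\]
implies $\mu(\beta_i^\vee)\ge0$, and so $\mu(\xi_+)=1$. Therefore the circle action generated by $\xi=\xi_+-\xi_-$ fixes all one-dimensional $T$-orbits pointwise.

Since $C_-$ is even, $B=X/C_-$ is spin. Let $\lambda=(X\times\C)/C_-$, where $C_-$ has weight one on $\C$, and let $x$ be its equivariant Euler class. We have just seen that Lemma \ref{lemrigid} applies to $\xi$. For a component $F$ of $B^T$ with equivariant normal roots $y_l+\nu_l(z)$, $z\in\ft$, we put $\Psi_F(z)=\Phi(F)/\prod f(y_l+\nu_l(z))$ and
\[ R_m(s,z)=\sum_F\int_F\frac m{f(mx)}\,\Psi_F(z+sx\xi).\]
The $T$-fixed components in both $D_+$ and $D_-$ are the manifolds $F$, since $C_+$ and $C_-$ act in the same way on their preimages in $X$. On a normal summand of weight $\nu$ the two actions differ by scalars of weight $\nu(\xi)$. So in passing from $X/C_-$ to $X/C_+$, this summand is tensored with $\lambda^{\nu(\xi)}$.

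We apply the Berline--Vergne localization formula to $D_\pm$, using $T$-invariant metrics. The boundary terms are $1/m_\pm$ times the same integral over $X$, so they cancel in $m_+I_+-m_-I_-$. Up to sign, this difference is thus the homogeneous part of degree zero in $z$ of $R_{m_+}(1,z)-R_2(0,z)$.

The part of degree zero of $R_m(s,z)$ is a rational function of $s$ and $z$. Since $x|_F$ is constant in the direction of $\xi$, localization on $B$ gives for $n\ge1$
\[ \partial_s^nR_m(0,z)=\partial_\xi^n\int_B\Phi(B)\frac{mx^n}{f(mx)}.\]
The right hand side is a power series in $z$, and its constant term is zero by Lemma \ref{lemrigid}. So this rational function does not depend on $s$. It follows that
\[ m_+I_+-m_-I_-=\pm\int_B\Phi(B)\Big(\frac{m_+}{f(m_+x)}-\frac2{f(2x)}\Big).\]
This is zero for $m_+=2$. For $m_+=1$ the action generated by $\xi$ is odd on $X$, hence on $B$, and the integral vanishes by Lemma \ref{lemrigid}.
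\end{proof}

It remains to combine the two results with the structure of the rational cobordism ring.

\begin{proof}[Proof of Theorem \ref{thmC}]
We show by induction on $m$ that a standard spin manifold $M=(N_1\times\dots\times N_m)/H$ has constant elliptic genus. We may assume that $H$ is connected. If all factors are homogeneous, then Theorem \ref{thmA} applies. Otherwise let $N_1$ be one of the other factors and put $N'=N_2\times\dots\times N_m$. If $N_1$ is a Grove--Ziller manifold, then Theorem \ref{thmB} applies with $N=G_1\times_HN'$.

If $N_1$ is a Cheeger manifold, then it has positive Euler characteristic, so every element of $H$ has a fixed point on it. Hence $H$ acts freely on $N'$, and $M$ is a bundle over $N'/H$ with spin fibre $N_1$. We get $\phi(M)=\phi(N_1)\phi(N'/H)$, where $\phi(N_1)$ is constant by additivity and \cite{HS90}. If $\phi(N_1)\ne0$, then all circles in $H$ act evenly on $N_1$, so the tangent bundle along the fibres is spin. As $N_1$ is simply connected, $H^2(N'/H;\Z_2)$ injects into $H^2(M;\Z_2)$. Thus $N'/H$ is spin, and the induction hypothesis applies.

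Let $\mathcal K$ be the kernel of the universal elliptic genus $\Omega_*^{\mathrm{SO}}\otimes\Q\to\Q[\delta,\epsilon]$. The classes with constant elliptic genus are spanned by $\mathcal K$ and the powers of $[\HP^2]$. A linear combination $\psi$ of Pontryagin numbers lies in the span of the coefficients of the elliptic genus exactly when it vanishes on $\mathcal K$. In that case it is a multiple of the signature on standard spin manifolds, and it is bounded on the connected ones by \cite{Gro81}.

For the remaining assertions we use projective bundles, as in \cite{HW14} and \cite{Hsi22}. Let $B$ be a product of complex projective spaces, let $L_c$ be the line bundle with first Chern class $c\in H^2(B;\Z)$, and let $E_c=P(L_c\oplus\C^3)$. This is a quotient of a product of spheres by a free linear torus action. It is spin if $c\equiv w_2(B)\bmod2$. As $B$ and $c$ vary, the classes $[E_c]$ span an ideal, which lies in $\mathcal K$ by multiplicativity. For $B=\CP^{2k-3}$ and $c$ the positive generator, the Milnor number of $E_c$ is $\binom{2k-1}2-3$. So the ideal contains a polynomial generator in every dimension $4k\ge12$, and hence equals $\mathcal K$.

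For fixed $B$, the number $\psi(E_c)$ is a polynomial in $c$ which vanishes at $c=0$. If it is bounded for $c\equiv w_2(B)$, then it vanishes identically. Thus a functional which is bounded on the spin manifolds among the $E_c$ vanishes on $\mathcal K$. In particular, these spin manifolds span $\mathcal K$, and both assertions follow.
\end{proof}

\begin{thebibliography}{GKS20}

\bibitem[BET21]{BET21} D. Berwick-Evans and A. Tripathy, \emph{A de Rham model for complex analytic equivariant elliptic cohomology}, Adv. Math. 380 (2021); arXiv:1908.02868.

\bibitem[BG94]{BG94} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 493--527.

\bibitem[BT89]{BT89} R. Bott and C. Taubes, \emph{On the rigidity theorems of Witten}, J. Amer. Math. Soc. 2 (1989), 137--186.

\bibitem[Che73]{Che73} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

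\bibitem[Des07]{Des07} A. Dessai, \emph{Obstructions to positive curvature and symmetry}, Adv. Math. 210 (2007), 560--577.

\bibitem[GKS20]{GKS20} S. Goette, M. Kerin and K. Shankar, \emph{Highly connected 7-manifolds and non-negative sectional curvature}, Ann. of Math. 191 (2020), 829--892.

\bibitem[Gre05]{Gre05} J. P. C. Greenlees, \emph{Rational $S^1$-equivariant elliptic cohomology}, Topology 44 (2005), 1213--1279.

\bibitem[GH78]{GH78} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Gro07]{Gro07} I. Grojnowski, \emph{Delocalised equivariant elliptic cohomology}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. 342, 2007, 114--121.

\bibitem[Gro81]{Gro81} M. Gromov, \emph{Curvature, diameter and Betti numbers}, Comment. Math. Helv. 56 (1981), 179--195.

\bibitem[GZ00]{GZ00} K. Grove and W. Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. 152 (2000), 331--367.

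\bibitem[HW14]{HW14} M. Herrmann and N. Weisskopf, \emph{Nonnegative curvature, elliptic genus and unbounded Pontryagin numbers}, arXiv:1412.4923.

\bibitem[HBJ92]{HBJ92} F. Hirzebruch, T. Berger and R. Jung, \emph{Manifolds and modular forms}, Vieweg, 1992.

\bibitem[HS90]{HS90} F. Hirzebruch and P. Slodowy, \emph{Elliptic genera, involutions, and homogeneous spin manifolds}, Geom. Dedicata 35 (1990), 309--343.

\bibitem[Hsi22]{Hsi22} E. Hsiao, \emph{Unbounded Pontryagin numbers on nonnegatively curved spin manifolds}, M.Sc. thesis supervised by D. Kotschick, LMU M\"unchen, 2022.

\bibitem[Kna02]{Kna02} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem[Kot10]{Kot10} D. Kotschick, \emph{Pontryagin numbers and nonnegative curvature}, J. Reine Angew. Math. 646 (2010), 135--140.

\bibitem[Liu96]{Liu96} K. Liu, \emph{On elliptic genera and theta-functions}, Topology 35 (1996), 617--640.

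\bibitem[Och88]{Och88} S. Ochanine, \emph{Genres elliptiques \'equivariants}, in: Lecture Notes in Math. 1326, Springer, 1988, 107--122.

\bibitem[Sin93]{Sin93} W. Singhof, \emph{On the topology of double coset manifolds}, Math. Ann. 297 (1993), 133--146.

\bibitem[Wei13]{Wei13} N. Weisskopf, \emph{Positive curvature and the elliptic genus}, arXiv:1305.5175.

\bibitem[Wit93]{Wit93} E. Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B 403 (1993), 159--222.

\bibitem[Zil07]{Zil07} W. Ziller, \emph{Examples of Riemannian manifolds with non-negative sectional curvature}, Surv. Differ. Geom. 11 (2007), 63--102.

\end{thebibliography}

\end{document}
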